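\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bx}{{\partial X}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Traces and density on regular trees via spherical means
\footnotetext{\hspace{-0.35cm}
$2020$ {\it Mathematics Subject Classification}: 46E35, 30L99
\endgraf{{\it Key words and phrases}: regular tree, Newtonian space, trace,
spherical mean, radial cutoff}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Koskela, Nguyen and Wang on traces and
density for Sobolev spaces on regular trees. One radial cutoff, built from the
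spherical means of the gradient, gives all the approximation statements for
$1\le p<\infty$.
\end{abstract}

\section{Introduction}

Fix an integer $K\ge1$, and let $X$ be the tree with root $0$ in which every vertex
has $K$ children. Its edges are regarded as unit intervals, and $|x|$ stands for the
length of the path from $0$ to a point $x\in X$. The boundary $\bx$ consists of the
infinite rays issuing from the root. We parametrize $\xi\in\bx$ so that
$|\xi(t)|=t$. The uniform probability measure $\nu$ on $\bx$ gives mass $K^{-|x|}$
to the set of rays through a vertex $x$. The \emph{trace} of a function
$f:X\to\mathbb R$ is said to exist when the finite limit
\[
\Tr f(\xi)=\lim_{t\to\infty}f(\xi(t))
\]
exists for $\nu$-a.e.\ $\xi$.

Two locally integrable weights $\lambda,\mu:[0,\infty)\to(0,\infty)$ determine a
length element $ds=\lambda(|x|)\,d|x|$ and a measure $d\mu=\mu(|x|)\,d|x|$ on $X$.
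Our standing assumptions are those of \cite{KNW}: $1\le p<\infty$, and
$\lambda^p/\mu$ belongs to $L^{1/(p-1)}_{\rm loc}([0,\infty))$, read as
$L^\infty_{\rm loc}([0,\infty))$ for $p=1$. We write $N^{1,p}(X)$ and
$\dot N^{1,p}(X)$ for the Newtonian space and its homogeneous version, recalled in
Section \ref{pre}. A subscript $0$ indicates the closure of the compactly supported
functions. Put
\[
R_p=\int_0^\infty\lambda(t)^{\frac p{p-1}}\mu(t)^{\frac1{1-p}}K^{\frac t{1-p}}\,dt
\quad(p>1),\qquad
R_1=\left\|\frac{\lambda(t)}{\mu(t)K^t}\right\|_{L^\infty([0,\infty))}.
\]

Koskela, Nguyen and Wang proved the three theorems below
\cite[Theorems 1.1--1.3]{KNW}. The first concerns trees of finite volume.

\begin{thm}\label{finite}
If $\mu(X)<\infty$, then each of the following conditions implies the others.

\noindent (i) $R_p<\infty$.

\noindent (ii) Every function in $N^{1,p}(X)$ has a trace, and $\Tr$ is a bounded
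linear map from $N^{1,p}(X)$ to $L^p(\nu)$.

\noindent (iii) Every function in $N^{1,p}(X)$ has a trace.

\noindent (iv) $N^{1,p}_0(X)\ne N^{1,p}(X)$.
\end{thm}

For infinite volume, density holds whatever the value of $R_p$.

\begin{thm}\label{infinite}
Suppose that $\mu(X)=\infty$.

\noindent (1) $N^{1,p}_0(X)=N^{1,p}(X)$.

\noindent (2) Whenever a function in $N^{1,p}(X)$ has a trace, that trace is zero.

\noindent (3) If $R_p<\infty$, then every function in $N^{1,p}(X)$ has a trace.
For $p=1$ the converse is also true.
\end{thm}

For the homogeneous space the volume plays no role.

\begin{thm}\label{homogeneous}
Each of the following conditions implies the others.

\noindent (i) $R_p<\infty$.

\noindent (ii) Every function in $\dot N^{1,p}(X)$ has a trace, and $\Tr$ is a
bounded linear map from $\dot N^{1,p}(X)$ to $L^p(\nu)$.

\noindent (iii) Every function in $\dot N^{1,p}(X)$ has a trace.

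\noindent (iv) $\dot N^{1,p}_0(X)\ne\dot N^{1,p}(X)$.
\end{thm}

We prove all three theorems using only basic integration theory. The main
simplification concerns density, for which \cite{KNW} has two separate arguments.
When $R_p=\infty$, the constant $1$ is approximated, by different constructions for
$p=1$ and $p>1$, and a general function is then reached by truncation. When
$\mu(X)=\infty$, the function is made radial on each distant subtree by infinitely
many replacements of branches with a branch of least energy, and a result for the
half-line is applied. In both situations we simply multiply the function by a
radial cutoff whose slope is chosen from the spherical $L^p$-means of its gradient.
The function is neither symmetrized nor truncated, and $p=1$ is not a special case
of this argument.

The closest later work on density that we know is by Cheng, Zhao and Zhou
\cite{CZZ}. For $1<p<\infty$ and discrete trees with a flow measure, which have
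infinite volume, they average over the descendant levels of each distant vertex and
then cut off small values. For $p=2$, related results are in \cite{NS} for weighted
trees and in \cite{HKMRW} for weakly spherically symmetric graphs. The half-line is
treated in \cite{CK}, and the connection between $R_p$ and parabolicity in \cite{Ng}.

Several ingredients below are borrowed. The use of H\"older's inequality for the
trace bound, the radial counterexamples, and their concentration on intervals of
small measure for $p=1$ come from \cite[Section 3]{KNW}. We shorten these arguments
by $L^p$ duality and the familiar device of composing with a sine. The summation in
Lemma \ref{divergent} is classical; compare Fuglede's description of families of
modulus zero \cite{Fu}. Radial cutoffs given by normalized integrals are also
standard, and those in \cite[Proposition 4.3]{KNW} depend only on the weights. Our
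contribution is the choice of a cutoff adapted to the function in Theorem
\ref{cutoff}.

Section \ref{pre} sets up the spherical means. Traces are treated in Section
\ref{traces} and approximation in Section \ref{density}. Section \ref{proofs}
assembles Theorems \ref{finite}--\ref{homogeneous}.

\section{Preliminaries}\label{pre}

\subsection{Regular trees and spherical means}

Define a measure $m$ on $[0,\infty)$ by
\[
dm=w(t)\,dt,\qquad w(t)=K^{\lceil t\rceil}\mu(t),
\]
and, for a measurable function $f$ on $X$, let
\[
Mf(t)=\left(\int_\bx|f(\xi(t))|^p\,d\nu(\xi)\right)^{1/p}.
\]
The sphere $\{|x|=t\}$ has $K^{\lceil t\rceil}$ points, and $\xi(t)$ is uniformly
distributed among them. Thus $Mf(t)^p\,w(t)=\mu(t)\sum_{|x|=t}|f(x)|^p$, and
integration in $t$ gives
\begin{equation}\label{polar}
\|Mf\|_{L^p(m)}=\|f\|_{L^p(X)}.
\end{equation}
In particular, $m([0,\infty))=\mu(X)$.

Let $q\in(1,\infty]$ be the exponent conjugate to $p$. For an interval
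$J\subset[0,\infty)$, put $r(J)=\|\lambda/w\|_{L^q(J,m)}$. Since
$K^t\le K^{\lceil t\rceil}\le K^{t+1}$, the standing assumption says that
$r(J)<\infty$ for bounded $J$, and
\[
R_p<\infty\iff r([0,\infty))<\infty .
\]
As $\lambda\,dt=(\lambda/w)\,dm$ and $m$ is $\sigma$-finite, H\"older's inequality
and its converse \cite[Section 6.2]{Fo} give
\begin{equation}\label{dual}
r(J)=\sup\left\{\int_Jh\lambda\,dt:\ h\ge0,\ \|h\|_{L^p(J,m)}\le1\right\},
\end{equation}
whether or not $r(J)$ is finite. In particular, $h\lambda$ is integrable on bounded
intervals for every $h\in L^p(m)$.

\subsection{Newtonian spaces}

A Borel function $g\ge0$ is an \emph{upper gradient} of $f$ when
$|f(x)-f(y)|\le\int_{[x,y]}g\,ds$ for each geodesic $[x,y]$ in $X$; see
\cite{HK,Sh}. The space $\dot N^{1,p}(X)$ consists of the functions with an upper
gradient in $L^p(X)$, and $N^{1,p}(X)=\dot N^{1,p}(X)\cap L^p(X)$.

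Suppose that $g\in L^p(X)$ is an upper gradient of $f$. By \eqref{dual},
$\int g\,ds$ is finite over each edge. Hence $f$ is absolutely continuous on each
closed edge, and its derivative with respect to $|x|$ satisfies $|f'|\le\lambda g$
a.e. Conversely, if $f$ is absolutely continuous on each closed edge, then a Borel
representative of
\[
g_f(x)=|f'(x)|/\lambda(|x|)
\]
is an upper gradient, by the fundamental theorem of calculus. So $g_f$ is the
minimal upper gradient, and the norms of the two spaces are
\[
\|f\|_{N^{1,p}(X)}=\|f\|_{L^p(X)}+\|g_f\|_{L^p(X)},\qquad
\|f\|_{\dot N^{1,p}(X)}=|f(0)|+\|g_f\|_{L^p(X)}.
\]

Given $f\in\dot N^{1,p}(X)$, we always write
\[
F=Mf,\qquad G=Mg_f.
\]
For $a<b$ we have $|f(\xi(b))-f(\xi(a))|\le\int_a^bg_f(\xi(t))\lambda(t)\,dt$.
Taking norms in $L^p(\nu)$ and using Minkowski's inequality, we obtain
\begin{equation}\label{osc}
|F(b)-F(a)|\le\int_a^bG\lambda\,dt.
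\end{equation}

\section{Trace results}\label{traces}

\begin{prop}\label{bounded}
If $R_p<\infty$, then $\Tr$ is a bounded linear map into $L^p(\nu)$, defined on all
of $\dot N^{1,p}(X)$. The same holds for $N^{1,p}(X)$.
\end{prop}

\begin{proof}
The variation of $f\in\dot N^{1,p}(X)$ along a ray $\xi$ is
$V(\xi)=\int_0^\infty g_f(\xi(t))\lambda(t)\,dt$. By Minkowski's inequality,
\eqref{dual} and \eqref{polar},
\[
\|V\|_{L^p(\nu)}\le\int_0^\infty G\lambda\,dt\le r([0,\infty))\,\|g_f\|_{L^p(X)}.
\]
Thus $V<\infty$ a.e., so the trace exists, and $|\Tr f|\le|f(0)|+V$. This proves
the first claim. The second follows because, by \eqref{osc},
\[
|f(0)|=F(0)\le\inf_{[0,1]}F+\int_0^1G\lambda\,dt
\le\frac{\|f\|_{L^p(X)}}{m([0,1])^{1/p}}+r([0,1])\,\|g_f\|_{L^p(X)}.\qedhere
\]
\end{proof}

The next lemma serves both for counterexamples and for density.

\begin{lem}\label{divergent}
If $R_p=\infty$, then some nonnegative $h\in L^p(m)$ satisfies
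$\int_a^\infty h\lambda\,dt=\infty$ for all $a\ge0$.
\end{lem}

\begin{proof}
By \eqref{dual} there are $h_n\ge0$ with $\|h_n\|_{L^p(m)}\le2^{-n}$ and
$\int_0^\infty h_n\lambda\,dt\ge1$. Take $h=\sum_{n\ge1}h_n$, and recall that
$\int_0^ah\lambda\,dt<\infty$.
\end{proof}

\begin{prop}\label{notrace}
If $R_p=\infty$, then some $u\in\dot N^{1,p}(X)$ has a limit along no ray. If in
addition $\mu(X)<\infty$ or $p=1$, then $u$ can be chosen in $N^{1,p}(X)$.
\end{prop}

\begin{proof}
For any $h$ as in Lemma \ref{divergent}, let
\begin{equation}\label{sine}
u(x)=\sin\left(\int_0^{|x|}h\lambda\,dt\right).
\end{equation}
Then $g_u(x)\le h(|x|)$ a.e., so $u\in\dot N^{1,p}(X)$ by \eqref{polar}. On every
ray, $u$ takes both values $\pm1$ arbitrarily far out. If $\mu(X)<\infty$, then
$u\in L^p(X)$ because $|u|\le1$.

For $p=1$ we choose $h$ more carefully. Here $r(J)$ is the essential supremum of
$\lambda/w$ on $J$, and it is infinite on every half-line $[a,\infty)$. Each such
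half-line is a countable union of bounded intervals of arbitrarily small
$m$-measure. We can therefore pick bounded intervals $J_n\subset[n,\infty)$,
$n\ge1$, each to the right of the preceding one, with
\begin{equation}\label{intervals}
m(J_n)\le2^{-n},\qquad r(J_n)>2^n.
\end{equation}
By \eqref{dual} there is $h_n\ge0$, vanishing off $J_n$, such that
$\int_{J_n}h_n\lambda\,dt=\pi$ and $\|h_n\|_{L^p(m)}\le2^{-n}\pi$. Use
$h=\sum_nh_n$ in \eqref{sine}. When $|x|\notin\bigcup_nJ_n$, the argument of the
sine is a multiple of $\pi$. Hence $\int_X|u|^p\,d\mu\le\sum_nm(J_n)\le1$.
\end{proof}

\section{Density}\label{density}

All the approximation statements follow from one result.

\begin{thm}\label{cutoff}
Let $f\in\dot N^{1,p}(X)$, and suppose that
\[
R_p=\infty\qquad\text{or}\qquad\liminf_{t\to\infty}F(t)=0.
\]
Then $f\in\dot N_0^{1,p}(X)$. If also $f\in L^p(X)$, then $f\in N_0^{1,p}(X)$.
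\end{thm}

\begin{proof}
There is a function $H\in L^p(m)$ such that
\begin{equation}\label{majorant}
H\ge G\qquad\text{and}\qquad F(n)<\int_n^\infty H\lambda\,dt
\quad\text{for all }n\ge1.
\end{equation}
Indeed, if $R_p=\infty$, take $H=G+h$ with $h$ from Lemma \ref{divergent}. If
$\liminf_{t\to\infty}F(t)=0$, then \eqref{osc} gives
$F(n)\le\int_n^\infty G\lambda\,dt$, and we add to $G$ any strictly positive
function in $L^p(m)$, such as $e^{-t}w(t)^{-1/p}$.

Fix $n$. By \eqref{majorant} there is a finite $b>n$ for which
\[
c:=\int_n^bH\lambda\,dt>F(n).
\]
Then $0<c<\infty$, and \eqref{osc} shows that
\begin{equation}\label{twoc}
F\le F(n)+c\le2c\quad\text{on }[n,b].
\end{equation}
Let $\eta=1$ on $[0,n]$, let $\eta=0$ on $[b,\infty)$, and let
\[
\eta(t)=\frac1c\int_t^bH\lambda\,d\tau\quad\text{for }n\le t\le b.
\]
The function $f_n(x)=\eta(|x|)f(x)$ is absolutely continuous on each closed edge
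and vanishes outside the compact set $\{|x|\le b\}$. By the product rule,
\[
g_{f-f_n}(x)\le g_f(x)\chi_{(n,\infty)}(|x|)
+\frac{|f(x)|}{c}\,H(|x|)\chi_{(n,b)}(|x|)\quad\text{a.e.}
\]
Taking spherical means and using \eqref{twoc}, we get
\[
Mg_{f-f_n}\le G\chi_{(n,\infty)}+\frac Fc\,H\chi_{(n,b)}\le3H\chi_{(n,\infty)}
\quad\text{a.e.}
\]
By \eqref{polar}, it follows that $f_n\in N^{1,p}(X)$ and
\[
\|g_{f-f_n}\|_{L^p(X)}\le3\|H\|_{L^p((n,\infty),m)}\to0\quad\text{as }n\to\infty.
\]
Since $f_n(0)=f(0)$, we have $f_n\to f$ in $\dot N^{1,p}(X)$. If $f\in L^p(X)$,
then $|f-f_n|\le|f|\chi_{\{|x|>n\}}$ gives convergence in $N^{1,p}(X)$ as well.
\end{proof}

\section{Proofs of Theorems}\label{proofs}

\begin{proof}[Proof of Theorems \ref{finite} and \ref{homogeneous}]
Suppose that $R_p<\infty$. Proposition \ref{bounded} gives (ii) and (iii). The
trace vanishes on compactly supported functions and hence, by continuity, on their
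closure. In both theorems the space contains the constant $1$, whose trace is $1$.
So (iv) holds.

If $R_p=\infty$, then (ii) and (iii) fail by Proposition \ref{notrace}, and (iv)
fails by Theorem \ref{cutoff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Let $f\in N^{1,p}(X)$. Then $F\in L^p(m)$ by \eqref{polar}, while
$m([a,\infty))=\infty$ for every $a$. Therefore $F(t_k)\to0$ along some sequence
$t_k\to\infty$, and Theorem \ref{cutoff} gives (1). If $f$ has a trace, Fatou's
lemma yields $\|\Tr f\|_{L^p(\nu)}\le\lim_kF(t_k)=0$, which is (2). Part (3) is
contained in Propositions \ref{bounded} and \ref{notrace}.
\end{proof}

This completes the proofs. We end with a known refinement that the same argument
also yields.

\begin{rem}
Let $\mu(X)=\infty$, and let $S_p$ be the supremum of $r(J)$ over all intervals with
$m(J)\le1$. Then every function in $N^{1,p}(X)$ has a trace if and only if
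$S_p<\infty$. A criterion of this form is proved for hyperbolic fillings in
\cite[Theorem 1.1]{HX}; as we recall, for trees it goes back to the journal version
of \cite{KNW}.

Suppose that $S_p<\infty$, and divide $[0,\infty)$ into consecutive intervals $I_k$
with $m(I_k)=1$. For $f\in N^{1,p}(X)$ and a.e.\ $\xi$, both $f\circ\xi$ and
$g_f\circ\xi$ lie in $L^p(m)$, by \eqref{polar} and Fubini's theorem. For these
$\xi$, \eqref{dual} gives
\[
\sup_{I_k}|f\circ\xi|\le\|f\circ\xi\|_{L^p(I_k,m)}
+S_p\|g_f\circ\xi\|_{L^p(I_k,m)}\to0 .
\]

Suppose that $S_p=\infty$. Given $a$ and $n$, some interval $J\subset[a,\infty)$
has $m(J)\le2^{-n}$ and $r(J)>2^n$, since otherwise subdivision into $2^n$ pieces
would give $S_p\le r([0,a])+4^n$. This interval is bounded because $\mu(X)=\infty$.
So intervals as in \eqref{intervals} exist, and the rest of the proof of
Proposition \ref{notrace} applies unchanged.
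\end{rem}

\end{document}
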